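# Proper holomorphic maps between bounded Reinhardt domains in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zapałowski classified the proper holomorphic maps between equidimensional generalized Hartogs triangles. We classify the proper holomorphic maps between arbitrary bounded Reinhardt domains in $\mathbb C^n$, for every $n$. We assume no pseudoconvexity, completeness or boundary regularity. Every such map is the composition of a power map, an automorphism and a monomial map, followed by at most $n$ explicit one-variable modifications.

## 1. Introduction

Write $\mathbb N=\{1,2,\dots\}$ and $\mathbb C_*=\mathbb C\setminus\{0\}$, and let $\mathbb D$ be the unit disc. For a Reinhardt domain $D\subset\mathbb C^n$ put
$$D^*=D\cap\mathbb C_*^n,\qquad \log D=\{(\log|z_1|,\dots,\log|z_n|):z\in D^*\}.$$
A *monomial* is a function $cz^\alpha$ with $c\ne0$ and $\alpha\in\mathbb Z^n$. A map is *monomial* if its components are.

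### Known results

For $p\in\mathbb R_{>0}^{n_1}$ and $q\in\mathbb R_{>0}^{n_2}$, the generalized Hartogs triangle is
$$\mathbb F_{p,q}=\Big\{(z,w)\in\mathbb C^{n_1}\times\mathbb C^{n_2}:\sum|z_j|^{2p_j}<\sum|w_j|^{2q_j}<1\Big\}.$$
Extending work of Landucci, Chen, Xu and Liu, Zapałowski [Z] described the proper maps between two such domains with the same $(n_1,n_2)$. Kodama [Ko1, Ko2] treated automorphisms and proper self-maps of a wider family of triangles. Rong and Zhang [RZ] treated the $n$-generalized Hartogs triangles.

For other Reinhardt domains, the strongest results known to me are these.

- Kruzhilin [Kr1] and Shimizu [Sh] described the automorphisms and biholomorphisms of bounded Reinhardt domains in all dimensions.
- Isaev and Kruzhilin [IK] gave a classification of proper maps between bounded Reinhardt domains in $\mathbb C^2$. See [Kos, Kr2] for further two-dimensional results.
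- Proper self-maps of a bounded complete Reinhardt domain are automorphisms if $n=2$ and the domain is not a bidisc (Berteloot and Pinchuk [BP]). The same holds if $n\ge2$ and the boundary is $C^2$ (Berteloot [Ber]).

To my knowledge, for $n\ge3$ proper maps have been classified only for special families or under boundary hypotheses. We remove these restrictions.

### Two constructions

**Basic maps.** For $k\in\mathbb N^n$ let $\Psi_k(z)=(z_1^{k_1},\dots,z_n^{k_n})$. This maps a bounded Reinhardt domain $D$ properly onto the bounded Reinhardt domain $\Psi_k(D)$. A map $D\to G$ is *basic* if it has the form
$$M\circ\varphi\circ\Psi_k,$$
where $\varphi$ lies in the identity component $\operatorname{Aut}^0(\Psi_k(D))$ and $M:\Psi_k(D)\to G$ is a proper monomial map.

**Fibre modifications.** Fix $j$ and write $w=(w',w_j)$, where $w'$ collects the other coordinates. Take the following data.

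- A bounded Reinhardt domain $G'\subset\mathbb C^{n-1}$ (a point if $n=1$).
- A monomial $\mu(w)=w_j^m\nu(w')$ with $m\in\mathbb N$, where $\nu$ is holomorphic and bounded away from $0$ on $G'$.
- A domain $R$, either $\mathbb D$ or an annulus $\{r<|t|<1\}$ with $r>0$.
- A proper holomorphic map $B:R\to\mathbb D$ of the form $B(t)=t^sC(t)^m$, with $s\in\mathbb N$ and $C$ meromorphic on $R$. If $R=\mathbb D$, we require $s=\deg B$.

Put $R^s=\{t^s:t\in R\}$ and
$$E=\{w:w'\in G',\ \mu(w)\in R^s\},\qquad G=\{w:w'\in G',\ |\mu(w)|<1\}.$$
Let $\Phi:D\to E$ be a proper holomorphic map with $\mu\circ\Phi=\lambda^s$ for some monomial $\lambda$. The map
$$F=(\Phi',\,C(\lambda)\Phi_j):D\to G$$
is a *fibre modification* of $\Phi$ in the coordinate $j$.

This map is holomorphic, because $F_j$ is meromorphic and $F_j^m=B(\lambda)/\nu(\Phi')$. The map $\Lambda(w)=(w',\mu(w))$ is proper from $G$ onto $G'\times\mathbb D$ and from $E$ onto $G'\times R^s$, and
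$$\Lambda\circ\Phi=(\mathrm{id}\times t^s)\circ(\Phi',\lambda),\qquad \Lambda\circ F=(\mathrm{id}\times B)\circ(\Phi',\lambda).\tag{1}$$
So properness of $\Phi$, of $(\Phi',\lambda):D\to G'\times R$, and of $F$ are equivalent. If $R=\mathbb D$, then $B$ is a finite Blaschke product, $E=G$, and $\deg F=\deg\Phi$.

### New results

**Theorem A.** *Let $D,G\subset\mathbb C^n$ be bounded Reinhardt domains. A map $F:D\to G$ is proper and holomorphic if and only if it is obtained from a basic map of $D$ onto a bounded Reinhardt domain by at most $n$ successive fibre modifications, in distinct coordinates.*

Proper monomial maps are described in Lemma 2 below, and the automorphisms are described in [Kr1, Sh].

Let $b(D)$ be the dimension of the space of linear forms that are bounded on $\log D$. It is $0$ for complete Reinhardt domains and for generalized Hartogs triangles.

**Theorem B.** *Let $F:D\to G$ be a proper holomorphic map between bounded Reinhardt domains in $\mathbb C^n$. Then $b(G)\le b(D)$. If equality holds, in particular if $b(D)=0$ or $D=G$, there is a proper monomial map $D\to G$ of the same degree as $F$. Otherwise there is no proper monomial map $D\to G$.*

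For $n=2$, Corollary 0.2 in the arXiv version of [IK] asserts the existence of a monomial map unconditionally. Some condition is needed. An annulus $R$ maps properly onto $\mathbb D$ by an Ahlfors map, so $R\times\mathbb D$ maps properly onto $\mathbb D^2$, but no monomial map does so.

**Corollary C.** *A bounded complete Reinhardt domain in $\mathbb C^n$ has a proper holomorphic self-map that is not an automorphism if and only if, after permuting coordinates, it is the product of a disc and a domain in $\mathbb C^{n-1}$.*

**Corollary D.** *Let $\mathbb F_{p,q}$ and $\mathbb F_{\tilde p,\tilde q}$ have splittings $(n_1,n_2)$ and $(\tilde n_1,\tilde n_2)$ of the same total dimension $n\ge3$. Every proper holomorphic map $\mathbb F_{p,q}\to\mathbb F_{\tilde p,\tilde q}$ is basic. Such a map exists if and only if the splittings agree, there is a permutation $\sigma$ with all $p_{\sigma(j)}/\tilde p_j\in\mathbb N$, and:*

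- *when $n_2\ge2$, there is a permutation $\tau$ with all $q_{\tau(j)}/\tilde q_j\in\mathbb N$;*
- *when $n_2=1$, there is $l\in\mathbb N$ with all $(l\tilde q-q)/\tilde p_j\in\mathbb Z$.*

*All proper self-maps of $\mathbb F_{p,q}$ are automorphisms if and only if either $n_2\ge2$, or $n_2=1$ and some $q/p_j$ is irrational.*

For equal splittings the existence criterion is that of [Z]. The last assertion corrects the rigidity corollary in the January 2016 version of [Z], which gives the condition $n_1,n_2\ge2$.

The main new tool is a reflection identity (Proposition 4). We push a rotation vector field forward by $F$ and obtain a multivalued vector field on $G$. Its symmetric functions extend to all of $\mathbb C_*^n$ and satisfy a symmetry for each supporting hyperplane of $\log G$. This controls the branching of $F$ without any use of boundary values.

## 2. Preliminaries

The dot product is bilinear, $\varepsilon_1,\dots,\varepsilon_n$ is the standard basis, and $e^\zeta z=(e^{\zeta_1}z_1,\dots,e^{\zeta_n}z_n)$. Proper holomorphic maps between domains in $\mathbb C^n$ are surjective finite branched coverings.

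We use the following standard facts about a bounded Reinhardt domain $D$ (see [JP]).

- Holomorphic functions have Laurent expansions. The square-integrable monomials form an orthogonal basis of the Bergman space.
- $\log D$ contains no line.
- If $D$ is pseudoconvex, then $\log D$ is convex and $D$ is *relatively complete*: if $D$ meets $\{z_j=0\}$, it is stable under multiplying $z_j$ by numbers of modulus at most $1$. In particular, $D\cap\{z_j=0\}$ is connected.
- The envelope of holomorphy $\hat D$ is a bounded pseudoconvex Reinhardt domain. Holomorphic maps $D\to G$ extend to maps $\hat D\to\hat G$.

The properness assertion in the next lemma is due to Kerner [Ke].

**Lemma 1.** *If $F:D\to G$ is proper, its extension $\hat F:\hat D\to\hat G$ is proper, and $\hat F^{-1}(G)=D$.*

*Proof.* For $h\in\mathcal O(\hat D)$ and $w\in G$ put $P_h(w,T)=\prod_{z\in F^{-1}(w)}(T-h(z))$, with multiplicities. The coefficients extend to $\hat G$, and $P_h(\hat F,h)=0$ on $\hat D$. So every $h$ is bounded on $\hat F^{-1}(K)$ when $K\subset\hat G$ is compact. By holomorphic convexity, $\hat F^{-1}(K)$ is compact.

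If $\hat F(z)=w\in G$, then $h(z)\in h(F^{-1}(w))$ for every polynomial $h$. Hence $z$ belongs to the finite set $F^{-1}(w)\subset D$. ∎

**Lemma 2.** *A monomial map $M$ with exponent matrix $A$ is a proper holomorphic map $D\to G$ if and only if $\det A\ne0$, the $i$-th column of $A$ is a positive multiple of a standard basis vector whenever $D$ meets $\{z_i=0\}$, and $M(D)=G$.*

*In that case $M$ has degree $|\det A|$ and induces an affine bijection $\log D\to\log G$. Moreover, $D$ and $G$ meet equally many coordinate hyperplanes.*

*Proof.* Properness gives $\det A\ne0$ and $M(D)=G$. The columns in question are nonnegative by holomorphy. Two positive entries in one of them would send a hypersurface into codimension two, contradicting finiteness.

Conversely, assume the conditions, and let $D$ meet exactly $d$ coordinate hyperplanes. After permutations,
$$M=(z_1^{k_1}\nu_1(z''),\dots,z_d^{k_d}\nu_d(z''),M''(z'')),\qquad z''=(z_{d+1},\dots,z_n),$$
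with $\nu_i$ and $M''$ monomial. This is a proper self-map of $\mathbb C^d\times\mathbb C_*^{n-d}$ of degree $|\det A|$. Its fibres lie in torus orbits, so $M^{-1}(M(D))=D$. All assertions follow. ∎

**Lemma 3.** *Let $R$ be $\mathbb D$ or $\{r<|t|<1\}$ with $r>0$. Let $B:R\to\mathbb D$ be proper and holomorphic, with a zero $t_1\ne0$. If $S\subset\mathbb D$ is open and both $S$ and $B^{-1}(S)$ are rotation invariant, then $S=\emptyset$ or $S=\mathbb D$.*

*Proof.* Otherwise $K=\mathbb D\cap\partial S$ is nonempty, nowhere dense and rotation invariant. Since $B$ is open, $B^{-1}(K)=R\cap\partial B^{-1}(S)$ is rotation invariant. It contains a nonzero point, because $K$ contains $0$ or a circle. So it contains a circle $|t|=a$, on which $|B|$ must be a constant $c\in(0,1)$.

Reflection in the boundary circles extends $B$ meromorphically to $\mathbb C_*$. The reflections in $|t|=1$ and $|t|=a$ give $B(a^2t)=c^2B(t)$.

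If $R=\mathbb D$, the zeros $a^{2i}t_1$ accumulate at $0$, which is impossible. If $R$ is an annulus, we also have $B(r^2t)=B(t)$. For every $i\in\mathbb N$ there is then a circle centred at $0$ in $\{r^2\le|t|\le1\}$ on which $|B|=c^{2i}$. So $B$ vanishes on a limit circle, which is again impossible. ∎

## 3. The reflection identity

In this section $F:D\to G$ is a proper holomorphic map between bounded **pseudoconvex** Reinhardt domains, and $\Omega=\log G$.

A *supporting pair* $(x,\xi)$ consists of $x\in\partial\Omega$ and $\xi\in\mathbb R^n$ with $\xi\cdot x'<\xi\cdot x$ for all $x'\in\Omega$. Put
$$\sigma_x(w)=(e^{2x_1}/\bar w_1,\dots,e^{2x_n}/\bar w_n).$$
For $a\in\mathbb C^n$ let
$$X_a=\sum_l a_lz_l\frac{\partial}{\partial z_l},\qquad y_a=\Big(\frac{X_aF_1}{F_1},\dots,\frac{X_aF_n}{F_n}\Big).$$
The map $y_a$ is holomorphic on $F^{-1}(G^*)$. Counting multiplicities, define
$$\Pi^a_\xi(w,T)=\prod_{z\in F^{-1}(w)}\big(T-\xi\cdot y_a(z)\big),\qquad w\in G^*.$$
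This is a polynomial in $(\xi,T)$ with coefficients in $\mathcal O(G^*)$.

**Proposition 4.** *Let $a\in\mathbb R^n$. The coefficients of $\Pi^a$ extend holomorphically to $\mathbb C_*^n$. For every supporting pair $(x,\xi)$,*
$$\Pi^a_\xi(\sigma_x(w),\bar T)=\overline{\Pi^a_\xi(w,T)}.\tag{2}$$

*Proof.* By Newton's identities it suffices to prove the corresponding statements for each power sum
$$A(w,\xi)=\sum_{z\in F^{-1}(w)}(\xi\cdot y_a(z))^N=\sum_{\alpha\in\mathbb Z^n}P_\alpha(\xi)w^\alpha.$$
Here $N\in\mathbb N$ is fixed, and the $P_\alpha$ are homogeneous polynomials of degree $N$.

**Step 1: a symmetric operator.** Let $\mathcal H(D)$ be the space of square-integrable holomorphic $n$-forms on $D$, and let $\mathsf P_D$ be the orthogonal projection onto it. Use the same notation for $G$.

On square-integrable $(n,0)$-forms, $F^*$ is bounded. Its adjoint $F_*$ is the sum of the pull-backs by the local inverses of $F$. Both operators preserve holomorphy, since square-integrable holomorphic forms extend across analytic sets. This gives Bell's formula $F^*\mathsf P_G=\mathsf P_DF^*$.

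Put
$$\omega_\beta=w^\beta\,\frac{dw_1\wedge\dots\wedge dw_n}{w_1\cdots w_n}.$$
For $\beta\in\mathbb N^n$ we have $\omega_\beta\in\mathcal H(G)$, and $\|\omega_\beta\|^2$ is a fixed constant times $\int_\Omega e^{2\beta\cdot x}dx$.

We use a device of Bell [Bel]. By orthogonality of monomials, $\omega_\beta=\mathsf P_G(\chi\omega_\beta)$ for a suitable torus-invariant $\chi\in C_c^\infty(G)$. Thus $F^*\omega_\beta=\mathsf P_D\psi$ with $\psi$ smooth and compactly supported.

Let $\mathcal L$ be the Lie derivative along $X_a$. The rotations $z\mapsto e^{i\theta a}z$ commute with $\mathsf P_D$, and the orbit of $\psi$ is a smooth $L^2$-valued function of $\theta$. Differentiating $N$ times gives $\mathcal L^NF^*\omega_\beta\in\mathcal H(D)$.

The operator $\mathcal L$ is diagonal in the monomial basis, with real eigenvalues. Therefore $S=F_*\mathcal L^NF^*$ satisfies
$$\langle S\omega_\beta,\omega_\gamma\rangle=\langle\omega_\beta,S\omega_\gamma\rangle,\qquad\beta,\gamma\in\mathbb N^n.\tag{3}$$

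Near a regular value in $G^*$, the operator $S$ is the sum, over the local inverses $g$ of $F$, of the $N$-th powers of the Lie derivatives along $\sum_j(y_{a,j}\circ g)\,w_j\,\partial/\partial w_j$. Hence
$$S\omega_\beta=p(w,\beta)\,\omega_\beta,$$
where $p$ is a polynomial in $\beta$ of degree at most $N$, whose part of degree $N$ is $A(w,\beta)$.

Each $p(\cdot,\beta)$ with $\beta\in\mathbb N^n$ is holomorphic on $G^*$. By interpolation, so are the coefficients of $p$. Write $p(w,\beta)=\sum_\alpha p_\alpha(\beta)w^\alpha$. Then (3) says that, whenever $\beta,\alpha+\beta\in\mathbb N^n$,
$$p_\alpha(\beta)\int_\Omega e^{2(\alpha+\beta)\cdot x}dx=\overline{p_{-\alpha}(\alpha+\beta)}\int_\Omega e^{2\beta\cdot x}dx.\tag{4}$$

**Step 2: the principal symbol.** Fix $\alpha$ and consider the differential operator on $\mathbb R^n$
$$Q=e^{2\alpha\cdot x}\,p_\alpha(\partial/2)-\bar p_{-\alpha}(\alpha+\partial/2),$$
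where the bar conjugates the coefficients. Choose $\gamma$ with $\gamma,\gamma+\alpha\in\mathbb N^n$. By (4),
$$\int_\Omega Q\big[e^{2\gamma\cdot x}g(e^{2x_1},\dots,e^{2x_n})\big]\,dx=0$$
for every polynomial $g$.

The integrand is bounded by a constant times the integrable function $e^{2\gamma\cdot x}+e^{2(\gamma+\alpha)\cdot x}$, times the $C^N$-norm of $g$ on a fixed compact cube. By polynomial approximation the identity holds for all smooth $g$. Every test function on $\mathbb R^n$ has the form in brackets. So the indicator function of $\Omega$ satisfies ${}^tQ\,\mathbf 1_\Omega=0$.

We apply Holmgren's theorem [Hö, Theorem 8.6.5]: if a distribution solves a linear equation with real-analytic coefficients and vanishes on one side of a hyperplane that is noncharacteristic at a point, then it vanishes near that point. Since $\mathbf 1_\Omega$ does not vanish near any point of $\partial\Omega$, the order-$N$ symbol of $Q$ vanishes at every supporting pair. That is,
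$$e^{2\alpha\cdot x}P_\alpha(\xi)=\overline{P_{-\alpha}(\xi)}\tag{5}$$
for all $\alpha$ and all supporting pairs $(x,\xi)$.

**Step 3: extension.** Fix a norm on the homogeneous polynomials of degree $N$. Let $\tilde\Omega$ be the set of $x\in\mathbb R^n$ such that
$$\|P_\alpha\|e^{\alpha\cdot x}=O(e^{-\delta|\alpha|})\quad\text{for some }\delta>0.$$
This set is open and convex, and it contains $\Omega$. We show that $\tilde\Omega=\mathbb R^n$.

Let $h(\xi)=\sup_{x\in\Omega}\xi\cdot x$, and let $K$ be the interior of $\{h<\infty\}$. It is nonempty because $G$ is bounded. The convex function $h$ is locally Lipschitz and almost everywhere differentiable on $K$. Let $\mathcal E$ be the set of its gradients at points of differentiability in $K\setminus\{0\}$.

Take $x_0=\nabla h(\xi_0)\in\mathcal E$ and $\delta'>0$. By upper semicontinuity of the subdifferential, every $\xi$ in a small ball about $\xi_0$ belongs to a supporting pair $(x,\xi)$ with $|x-x_0|<\delta'$. The supremum over that ball is a norm on our polynomials. So (5) gives
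$$\|P_{-\alpha}\|\le C\,e^{2\alpha\cdot x_0+2\delta'|\alpha|}\,\|P_\alpha\|,$$
with $C$ independent of $\alpha$. Since $\delta'$ is arbitrary, $\tilde\Omega$ is invariant under $x\mapsto2x_0-x$.

Suppose $\tilde\Omega\ne\mathbb R^n$. Then some linear form $\eta\ne0$ is bounded above on $\tilde\Omega$, and by symmetry it is bounded. The composition of two point reflections is a translation, so $\eta$ has a constant value $c$ on $\mathcal E$.

Since $\eta$ is bounded on $\Omega$, we have $K+\mathbb R\eta=K$. Also $\partial_\eta h=c$ almost everywhere on $K$. Hence $h(\xi+t\eta)=h(\xi)+ct$ for $\xi\in K$ and $t\in\mathbb R$. For $x\in\Omega$ we obtain
$$\xi\cdot x+t\,\eta\cdot x\le h(\xi)+ct\qquad\text{for all }t\in\mathbb R.$$
So $\eta\cdot x=c$ on the open set $\Omega$, which is absurd.

Thus the Laurent series of $A$ converges on $\mathbb C_*^n$. Now (5) says exactly that $A(\sigma_x(w),\xi)=\overline{A(w,\xi)}$. ∎

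## 4. Symmetric branching

From now on $F:D\to G$ is a proper holomorphic map between arbitrary bounded Reinhardt domains. We also write $F$ for its extension $\hat D\to\hat G$, to which Section 3 applies with $\Omega=\log\hat G$.

Consider the irreducible components $V$ of the critical set in $\hat D$ that meet $F^{-1}(\hat G^*)$. For each one choose a generic point $p\in V$ with $F(p)\in\hat G^*$. In suitable local coordinates on source and target, $F$ has the standard form
$$(t_1,\dots,t_n)\mapsto(t_1^\kappa,t_2,\dots,t_n),\qquad\kappa\ge2,$$
on a polydisc $U\subset F^{-1}(\hat G^*)$ about $p$, with $V\cap U=\{t_1=0\}$. Let $\tau:U\to U$ multiply $t_1$ by $e^{2\pi i/\kappa}$. Call $V$ *symmetric* if $y_a\circ\tau=y_a$ on $U$ for all $a\in\mathbb R^n$.

**Proposition 5.** *If all these components are symmetric, then $F$ is basic.*

*Proof.* Fix $V$. From $F\circ\tau=F$ and $y_a\circ\tau=y_a$ we get
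$$dF_{\tau(z)}\big(d\tau_zX_a(z)\big)=dF_{\tau(z)}\big(X_a(\tau(z))\big).$$
Since $dF$ is generically invertible, $X_a\tau_l=a_l\tau_l$ for all $a$ and $l$. Thus $\tau(z)=(c_1z_1,\dots,c_nz_n)$ with constants $c_l$.

The map $\tau$ has order $\kappa$ and fixes a hypersurface pointwise. So exactly one $c_l$ differs from $1$, it is a primitive $\kappa$-th root of unity, and $V=\hat D\cap\{z_l=0\}$. By the identity theorem, $F\circ\tau=F$ on all of $\hat D$.

Put $k_l=\kappa$ for the indices that arise in this way, and $k_l=1$ for the others. Then $F=\Theta\circ\Psi_k$, where $\Theta$ is a proper holomorphic map from $D_1=\Psi_k(D)$ to $G$. On $F^{-1}(G^*)$ the Jacobians of $F$ and $\Psi_k$ have the same divisor. Hence $\Theta:\Theta^{-1}(G^*)\to G^*$ is a finite unbranched covering.

The action $w\mapsto e^{i\theta}w$ of $\mathbb R^n$ on $G^*$ lifts to an action by automorphisms $g_\theta$ of $\Theta^{-1}(G^*)$, with
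$$\Theta\circ g_\theta=e^{i\theta}\Theta.\tag{6}$$
Each $g_\theta$ is bounded, so it extends holomorphically to $D_1$. By (6) and properness, the extension takes values in $D_1$. It is an automorphism with inverse $g_{-\theta}$.

By Vitali's theorem, $\theta\mapsto g_\theta$ is a continuous homomorphism into the Lie group $\operatorname{Aut}^0(D_1)$. Its kernel is a subgroup of finite index in $2\pi\mathbb Z^n$, because the deck group is finite. So its image $T'$ is a compact torus of dimension $n$.

We finish with the conjugacy argument familiar from the biholomorphic case [Kr1, Sh]. An automorphism commuting with the rotation torus $\mathbb T^n$ is diagonal linear. It lies in $\mathbb T^n$ because $D_1$ is bounded. Thus $\mathbb T^n$ is a maximal compact torus.

Maximal compact tori of a connected Lie group are conjugate, by the Cartan–Iwasawa–Malcev theorem and the compact case. Hence $\varphi T'\varphi^{-1}=\mathbb T^n$ for some $\varphi\in\operatorname{Aut}^0(D_1)$. By (6), each component of $M=\Theta\circ\varphi^{-1}$ is a joint eigenfunction of $\mathbb T^n$, and so is a monomial. Therefore $F=M\circ\varphi\circ\Psi_k$ is basic. ∎

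## 5. Non-symmetric branching

**Proposition 6.** *Suppose some component $V$ is not symmetric. Then $F$ is a fibre modification, in some coordinate $j$, of a proper map $\Phi:D\to E$. Moreover, $F_j$ has a zero in $D^*$ and $\Phi_j$ has none.*

*Proof.* Steps 1–4 take place on the envelopes.

**Step 1: $\Omega$ is a product with an interval.** Choose $a\in\mathbb R^n$ with $y_a\circ\tau\ne y_a$. The $\xi\in\mathbb R^n$ for which $\xi\cdot y_a$ is $\tau$-invariant form a proper subspace. Choose $u\in\mathbb R^n\setminus\{0\}$ orthogonal to it.

Let $N_\xi\subset\mathbb C_*^n$ be the set of points near which $\Pi^a_\xi$ is not a product of factors $T-h_i(w)$ with $h_i$ holomorphic. These sets have three properties.

*(i) All $N_\xi$ lie in one hypersurface $Z\subset\mathbb C_*^n$.* Let $Z$ be the union of the discriminant loci of the square-free parts of $\Pi^a_{\varepsilon_1},\dots,\Pi^a_{\varepsilon_n}$. Near a regular value in $\hat G^*\setminus Z$ we have $\Pi_\xi^a=\prod_g(T-\xi\cdot(y_a\circ g))$, where $g$ runs over the local inverses of $F$. The components of $y_a\circ g$ are roots of the $\Pi^a_{\varepsilon_j}$. So they continue along every path in the connected set $\mathbb C_*^n\setminus Z$, and the factorization persists.

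*(ii) If $\xi\cdot u\ne0$, then $F(V\cap U)\subset N_\xi$.* A factorization near $F(p')$, with $p'\in V\cap U$, would give $\xi\cdot y_a=h_i\circ F$ near $p'$ for some $i$. Then $\xi\cdot y_a$ would be $\tau$-invariant near $p'$, and hence on $U$.

*(iii) For a supporting pair $(x,\xi)$ we have $\sigma_x(N_\xi)=N_\xi$.* This follows from (2).

Let $W$ be the irreducible component of $Z$ containing $F(V\cap U)$. By (i)–(iii), $\sigma_x(W)$ is an irreducible component of $Z$ whenever $(x,\xi)$ is a supporting pair with $\xi\cdot u\ne0$.

If $\sigma_x(W)=\sigma_{x'}(W)$, then $x-x'$ belongs to the closed group
$$\Gamma=\{c\in\mathbb R^n:e^{2c}W=W\}.$$
Let $H$ be the identity component of $\Gamma$. The quotient $\Gamma/H$ is countable, and $Z$ has countably many components. So all the points $x$ just considered lie in countably many translates of $H$. By the identity theorem, $W$ is invariant under $\exp(H_{\mathbb C})$, where $H_{\mathbb C}=H+iH$. In particular, $H\ne\mathbb R^n$.

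Consider the intervals in which the lines parallel to $u$ meet $\Omega$. By convexity, their upper endpoints are all finite or all infinite, and likewise their lower endpoints. At least one of the two families consists of finite endpoints, because $\Omega$ contains no line.

At a finite endpoint, every supporting $\xi$ satisfies $\xi\cdot u\ne0$. A family of finite endpoints is a continuous graph over the open convex projection of $\Omega$ along $u$. Its image in $\mathbb R^n/H$ is connected and countable, hence a point. It follows that $H$ is a hyperplane transverse to $u$, and
$$\Omega=\Omega'+Iu,$$
where $\Omega'$ is open and convex in $H$, and $I\ne\mathbb R$ is an open interval.

The hyperplane $H$ is rational. Otherwise $\exp(iH)$ would be dense in $\mathbb T^n$, and $W$ would contain a full torus orbit, which is a set of uniqueness. So $H=\alpha^\perp$ with $\alpha\in\mathbb Z^n$, and $W$ is a single orbit of $\exp(H_{\mathbb C})$.

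Choose the sign of $\alpha$ so that it is bounded above on $\Omega$, and rescale $u$ so that $\alpha\cdot u=1$. Let $\pi$ be the projection onto $H$ along $u$. For a suitable monomial $\mu=cw^\alpha$ and some $\rho\in[0,1)$,
$$\hat G^*=\{w\in\mathbb C_*^n:\pi(\log|w|)\in\Omega',\ \rho<|\mu(w)|<1\}.\tag{7}$$
Being bounded, $\mu$ is holomorphic on $\hat G$. Since it is an open map, its nonzero values on $\hat G$ have modulus in $(\rho,1)$.

The function $\mu$ is constant on $W$. By the local form of $F$, the function $\mu\circ F$ therefore has a critical point at $p$, with nonzero value. A nonconstant monomial has no such point. Thus
$$\mu\circ F\ \text{ is not a monomial.}\tag{8}$$

**Step 2: $F$ splits.** Let $(x,\xi)$ and $(x',\xi)$ be supporting pairs. By (2), for every $a\in\mathbb R^n$ the polynomial $\Pi^a_\xi$ is invariant under $w\mapsto e^{2(x-x')}w$. The identity theorem then gives two facts.

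- $\Pi^a_\alpha$ is invariant under $\exp(H_{\mathbb C})$.
- $\Pi^a_\xi$ is invariant under $\exp(\mathbb Cu)$ whenever $\xi\in u^\perp$ supports $\Omega'$ at a boundary point.

The latter $\xi$ span $u^\perp$, because $\Omega'$ contains no line. Holomorphic roots of these polynomials are locally constant in the respective directions.

Near a generic point put $f=\log F\circ\exp$, and write $f=f_H+f_0u$ with $f_H\in H_{\mathbb C}$ and $f_0=\alpha\cdot f$. We have $\partial_lf=y_{\varepsilon_l}\circ\exp$. So $\xi\cdot\partial_lf$, regarded as a function on the target, is a holomorphic root of $\Pi^{\varepsilon_l}_\xi$. The two facts yield local holomorphic maps $\eta_l$ and $\vartheta_l$ with
$$\partial_lf_H=\eta_l(f_H),\qquad\partial_lf_0=\vartheta_l(f_0),\qquad l=1,\dots,n.$$

For a constant vector $v$, the derivative $\partial_vf_H$ solves the linear system $\partial_l(\partial_vf_H)=d\eta_l(f_H)\,\partial_vf_H$. If it vanishes at one point, it vanishes identically. So $\ker df_H$ is constant, and likewise $\ker df_0$. As $df$ is invertible, there are $v,\beta\in\mathbb C^n$ with
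$$\ker df_H=\mathbb Cv,\qquad\ker df_0=\beta^\perp,\qquad\beta\cdot v=1.$$

By the identity theorem, $y_v$ takes values in $\mathbb Cu$, and $X_a(\mu\circ F)=0$ whenever $\beta\cdot a=0$. Hence all exponents in the Laurent series of the nonconstant function $\mu\circ F$ lie in $\mathbb C\beta$. After rescaling $\beta$ and $v$, we may take $\beta$ to be a primitive integer vector. With $\lambda=z^\beta$ we obtain
$$\mu\circ F=B(\lambda),\qquad y_v=\frac{\lambda B'(\lambda)}{B(\lambda)}\,u,\tag{9}$$
where $B$ is holomorphic and nonconstant on $\lambda(\hat D^*)$. The second formula follows from $\alpha\cdot y_v=X_v(\mu\circ F)/(\mu\circ F)$.

**Step 3: $B$ is proper.** Fix $z\in\hat D^*$ with $F(z)\in\hat G^*$. The set
$$\Sigma=\{\zeta\in\mathbb C:e^{\zeta v}z\in\hat D\}$$
is open and convex. Outside a discrete subset of $\Sigma$, the point $F(e^{\zeta v}z)$ lies in $\hat G^*$, and $\pi(\log|F(e^{\zeta v}z)|)$ is constant by (9). From (7), continuity and properness we get:

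(†) *If $\zeta_i\in\Sigma$ and $|B(e^{\zeta_i}\lambda(z))|$ stays in a compact subset of $(\rho,1)$, then $e^{\zeta_iv}z$ stays in a compact subset of $\hat D$.*

We claim that $\Sigma$ equals the connected set $\Sigma_1=\{\zeta:e^\zeta\lambda(z)\in\lambda(\hat D^*)\}$, which contains it. If not, $\Sigma$ has a boundary point $\zeta$ in $\Sigma_1$. The boundary of a convex planar domain has no isolated points, so we may assume $B(e^\zeta\lambda(z))\ne0$. Then (†) gives $\zeta\in\Sigma$, a contradiction.

In particular $i\mathbb R\subset\Sigma$. Since $\log\hat D$ contains no line, $v$ is real. For the same reason $\lambda(\hat D^*)\ne\mathbb C_*$. Replace $(\lambda,v)$ by a suitable $(c\lambda^{\pm1},\pm v)$ and change $B$ accordingly. We may then assume
$$\lambda(\hat D^*)=\{r<|t|<1\},\qquad 0\le r<1.$$

Let $R$ be this annulus if $r>0$, and let $R=\mathbb D$ if $r=0$. The bounded functions $\lambda$ and $B$ extend holomorphically to $\hat D$ and $R$, and $\lambda(\hat D)\subset R$.

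By (†), the cluster values of $|B|$ at a boundary circle of $R$ lie in $\{\rho,1\}$. They form a connected set, so $|B|$ has a limit at each boundary circle. These limits are nonzero because $B\not\equiv0$.

Suppose $B$ had no zero in $R\setminus\{0\}$. For the disc, $B$ would be a constant multiple of a Blaschke product vanishing only at $0$. For the annulus, the harmonic function $\log|B|$ would be affine in $\log|t|$. In either case $B$ would be a monomial, contrary to (8).

So $B(t_1)=0$ for some $t_1\ne0$. Hence $\rho=0$, the boundary limits equal $1$, and $B:R\to\mathbb D$ is proper.

**Step 4: the shape of $\hat G$.** The map $F$ sends the hypersurface $\{\lambda=t_1\}\cap\hat D^*$ into the coordinate hyperplanes. Since $F$ is finite, at some point of this hypersurface exactly one component $F_j$ vanishes.

At that point $X_vF_i/F_i$ is holomorphic for $i\ne j$, whereas $\lambda B'(\lambda)/B(\lambda)$ has a pole. By (9), $u_i=0$ for $i\ne j$. Writing $F=(F',F_j)$ and $m=\alpha_j$, we get
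$$u=\varepsilon_j/m,\qquad X_vF'=0.$$
We have $m>0$, because $\hat G$ is bounded and $\Omega-u\subset\Omega$.

Write $\mu=w_j^m\nu(w')$, and let $\hat G'$ be the projection of $\hat G$ to the $w'$-space. By (7),
$$\hat G^*=\{w:w'\in(\hat G')^*,\ 0<|\mu(w)|<1\}.$$
The monomial $\nu$ is holomorphic on $\hat G'$, because $\mu$ is holomorphic on $\hat G$. It is bounded away from $0$, because $\hat G$ is bounded.

The domain $\{w'\in\hat G',\ |\mu|<1\}$ contains $\hat G$, has the same logarithmic image, and meets the same coordinate hyperplanes. By relative completeness it equals $\hat G$.

With $\Lambda(w)=(w',\mu(w))$ we have
$$\Lambda\circ F=(\mathrm{id}\times B)\circ(F',\lambda).\tag{10}$$
So $(F',\lambda):\hat D\to\hat G'\times R$ is proper, and therefore surjective.

**Step 5: the shape of $G$.** Fix $w'\in\hat G'$ and put $S=\{\mu(w',w_j):(w',w_j)\in G\}$. This is an open rotation-invariant subset of $\mathbb D$.

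Given $t\in R$, choose $z\in\hat D$ with $(F',\lambda)(z)=(w',t)$. By Lemma 1, $z\in D$ if and only if $B(t)\in S$. Since $v$ is real, the rotation $z\mapsto e^{i\theta v}z$ preserves $D$. It leaves $F'$ unchanged and multiplies $\lambda$ by $e^{i\theta}$. Thus $B^{-1}(S)$ is rotation invariant.

By Lemma 3, $S$ is empty or equals $\mathbb D$. Therefore
$$G=\{w:w'\in G',\ |\mu(w)|<1\},$$
where $G'$ is the projection of $G$. By (10), $(F',\lambda):D\to G'\times R$ is proper and surjective.

**Step 6: the modification.** We have $B(\lambda)=F_j^m\,\nu(F')$, where $\nu(F')$ has no zeros and $\lambda$ is a submersion on $\mathbb C_*^n$. So every zero of $B$ in $R\setminus\{0\}$ has multiplicity divisible by $m$.

If $R=\mathbb D$, let $s=\deg B$. If $R$ is an annulus, choose $s\in\mathbb N$ so that the winding number of $B/t^s$ along a circle centred at $0$ and avoiding the zeros is divisible by $m$. In both cases $B/t^s=C^m$ with $C$ meromorphic on $R$.

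Put $\Phi=(F',F_j/C(\lambda))$. Then $\Phi_j^m\,\nu(F')=\lambda^s$. So $\Phi_j$ is holomorphic on $D$ and has no zero in $D^*$. By (1), $\Phi$ maps $D$ properly onto $E=\{w'\in G',\ \mu\in R^s\}$, and $F$ is a fibre modification of $\Phi$.

Finally, $F_j$ vanishes on the nonempty hypersurface $D\cap\{\lambda=t_1\}$, which meets $D^*$ because $t_1\ne0$. ∎

## 6. Proofs of the main results

**Proof of Theorem A.** Basic maps are proper, and fibre modifications preserve properness by (1).

Conversely, let $F$ be proper, and let $J(F)$ be the set of $j$ such that $F_j$ has a zero in $D^*$. By Propositions 5 and 6, either $F$ is basic, or it is a fibre modification in a coordinate $j\in J(F)$ of a proper map $\Phi$ with $J(\Phi)=J(F)\setminus\{j\}$. Induction on $|J(F)|$ finishes the proof. ∎

**Proof of Theorem B.** By Lemma 2, proper monomial maps preserve $b$. This gives the last assertion.

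Let $F$ be obtained from the basic map $M\circ\varphi\circ\Psi_k:D\to G_0$. Then $M\circ\Psi_k:D\to G_0$ is a proper monomial map of the same degree as this basic map. In particular $b(G_0)=b(D)$.

A modification with $R=\mathbb D$ changes neither the target nor the degree. A modification with an annulus changes the logarithmic image of the target, up to affine equivalence, from $\log G'\times(s\log r,0)$ to $\log G'\times(-\infty,0)$. This lowers $b$ by one.

So $b(D)-b(G)$ is the number of annular modifications. If it is zero, then $G_0=G$, and $M\circ\Psi_k$ is the required map. ∎

**Proof of Corollary C.** A disc factor clearly gives a self-map of degree two.

Conversely, suppose $D$ has a proper self-map that is not an automorphism. By Theorem B it has a monomial one, $M$, of degree at least two. Since $0\in D$, Lemma 2 gives $M_j=c_jz_{\sigma(j)}^{k_j}$ for a permutation $\sigma$. Passing to an iterate and reordering, we may assume $\sigma=\mathrm{id}$ and $k_1\ge2$. Rescale so that $\sup_D|z_j|=1$ for all $j$. Then $|c_j|=1$.

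Given $z\in D$, choose $z^0\in D^*$ with $|z_j^0|\ge|z_j|$ for all $j$. Since $M(D)=D$, the points $(|z_j^0|^{1/k_j^i})_j$ lie in $D$ for all $i\in\mathbb N$. They dominate $z$ coordinatewise in modulus, and their first coordinates tend to $1$. By completeness, $\mathbb D\times\{(z_2,\dots,z_n)\}\subset D$. So $D$ is a product with $\mathbb D$. ∎

**Proof of Corollary D.** Put $D=\mathbb F_{p,q}$ and $G=\mathbb F_{\tilde p,\tilde q}$.

If $G$ were the target of a fibre modification, $\partial\log G$ would contain an open piece of a hyperplane $\log|\mu|=0$, with $\mu$ having zeros in $G$. This boundary lies in the two hypersurfaces
$$\sum e^{2\tilde p_jx_j}=\sum e^{2\tilde q_jy_j}\qquad\text{and}\qquad\sum e^{2\tilde q_jy_j}=1.$$
By linear independence of exponentials, for $n\ge3$ the only possible flat piece is $y_1=0$ with $\tilde n_2=1$. In that case $\mu$ is a constant times a power of $w$ and has no zeros in $G$. By Theorem A, every proper map $D\to G$ is basic.

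The set $\log D$ is stable under adding vectors of the nonempty open cone
$$\{(x,y):\max_j p_jx_j<\min_j q_jy_j,\ \max_j y_j<0\}.$$
So $b(D)=0$. By Theorem B, it remains to find the proper monomial maps $M:D\to G$. We use an elementary fact.

(E) *Let $d\ge2$ and $a_j,\kappa_j>0$. If $\sum t_j<1$ and $\sum a_jt_j^{\kappa_j}<1$ define the same subset of $(0,\infty)^d$, then all $a_j=\kappa_j=1$.*

Indeed, the suprema of the coordinates give $a_j=1$. Then $t^{\kappa_i}+(1-t)^{\kappa_j}=1$ on $(0,1)$ for $i\ne j$, and letting $t\to0$ gives $\kappa_i=1$.

The domain $D$ meets $n$ coordinate hyperplanes if $n_2\ge2$, and $n-1$ if $n_2=1$. By Lemma 2, $n_2=1$ if and only if $\tilde n_2=1$.

*Case $n_2\ge2$.* By Lemma 2, each component of $M$ is a constant times a power of one variable. A coordinate axis meets $D$ exactly when it is a $w$-axis, and likewise for $G$. So the splittings agree, and
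$$M=\big((c_jz_{\sigma(j)}^{k_j})_j,\ (c'_jw_{\tau(j)}^{l_j})_j\big).$$
Applying (E) to the projection onto the $w$-space gives $|c'_j|=1$ and $l_j=q_{\tau(j)}/\tilde q_j$. Comparing the suprema of $|z_{\sigma(j)}|$ on the fibres over varying $w$ gives $|c_j|=1$ and $k_j=p_{\sigma(j)}/\tilde p_j$.

*Case $n_2=1$.* By Lemma 2,
$$M=\big((c_jz_{\sigma(j)}^{k_j}w^{b_j})_j,\ cw^l\big).$$
The projection onto the $w$-plane gives $|c|=1$ and $l\in\mathbb N$. Since $n_1\ge2$, we can apply (E) to each fibre. This gives
$$|c_j|=1,\qquad k_j=p_{\sigma(j)}/\tilde p_j,\qquad b_j=(l\tilde q-q)/\tilde p_j.$$

Conversely, in both cases these formulas define proper maps when the exponents are integers. This proves the existence criterion.

For a self-map, the positive integers $k_j$ have product $1$, and so do the $l_j$. The degree is therefore $1$ if $n_2\ge2$, and $l$ if $n_2=1$. In the latter case $l\ge2$ is possible exactly when all $q/p_j$ are rational. Theorem B now gives the last assertion. ∎

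## References

[Bel] S. Bell, *Proper holomorphic mappings between circular domains*, Comment. Math. Helv. 57 (1982), 532–538.

[Ber] F. Berteloot, *Holomorphic vector fields and proper holomorphic self-maps of Reinhardt domains*, Ark. Mat. 36 (1998), 241–254.

[BP] F. Berteloot, S. Pinchuk, *Proper holomorphic mappings between bounded complete Reinhardt domains in $\mathbb C^2$*, Math. Z. 219 (1995), 343–356.

[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[IK] A. V. Isaev, N. G. Kruzhilin, *Proper holomorphic maps between Reinhardt domains in $\mathbb C^2$*, Michigan Math. J. 54 (2006), 33–64; arXiv:math/0407040.

[JP] M. Jarnicki, P. Pflug, *First Steps in Several Complex Variables: Reinhardt Domains*, EMS, 2008.

[Ke] H. Kerner, *Über die Fortsetzung holomorpher Abbildungen*, Arch. Math. 11 (1960), 44–49.

[Ko1] A. Kodama, *On the holomorphic automorphism group of a generalized Hartogs triangle*, Tohoku Math. J. 68 (2016), 29–45.

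[Ko2] A. Kodama, *On proper holomorphic self-mappings of generalized complex ellipsoids and generalized Hartogs triangles*, Kodai Math. J. 40 (2017), 421–449.

[Kos] Ł. Kosiński, *Proper holomorphic mappings between Reinhardt domains in $\mathbb C^2$*, Michigan Math. J. 58 (2009), 711–721.

[Kr1] N. G. Kruzhilin, *Holomorphic automorphisms of hyperbolic Reinhardt domains*, Math. USSR-Izv. 32 (1989), 15–38.

[Kr2] N. G. Kruzhilin, *Proper holomorphic maps of bounded two-dimensional Reinhardt domains. I*, Izv. Math. 85 (2021), no. 3.

[RZ] F. Rong, S. Zhang, *Proper holomorphic mappings between $n$-generalized Hartogs triangles*, Acta Math. Sin. (Engl. Ser.) 38 (2022), no. 6.

[Sh] S. Shimizu, *Automorphisms of bounded Reinhardt domains*, Japan. J. Math. 15 (1989), 385–414.

[Z] P. Zapałowski, *Proper holomorphic mappings between generalized Hartogs triangles*, arXiv:1601.01806.
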